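\documentclass[10pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\proj}[1]{| #1 \rangle \langle #1 |}
\newcommand{\inpr}[2]{\langle #1 | #2 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}
\newcommand{\CC}{{\cal C}}
\begin{document}
\title{Interference, Distinguishability and Joint Measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uffink and Hilgevoord proved that the interference power $I$ of one
measurement cannot exceed the indistinguishability $U$ of the paths in
another, provided the two measurements are compatible. We remove this
proviso and prove a converse. For any two measurements, $N$ paths and an
auxiliary marker, $1+(N-1)I\leq(1+R)(1+(N-1)U)$, where $R$ is the least
noise that makes the first measurement compatible with the second. For
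every pair of measurements the factor $1+R$ is the best possible once $N$
reaches the number of outcomes of the first. Hence $U\geq I$ is necessary
and sufficient for compatibility. For two yes-no measurements, in any
dimension, two paths without a marker are enough. In general neither the
marker nor the additional paths can be omitted. In an example from neutron
interferometry the criterion detects an incompatibility that escapes both
Englert's duality relation and the uncertainty relation for von Neumann
entropies, even with auxiliary systems and any number of copies.
\end{abstract}

An interferometer fitted with a path detector performs two measurements on
each particle: one displays the fringes, the other gives information about
the path. Bohr held that the two cannot both succeed. In their analysis of
a neutron experiment, Uffink and Hilgevoord \cite{UH} turned this claim
into an inequality. For two states $\psi_1,\psi_2$ and two measurements
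$A=\{A_k\}$, $B=\{B_l\}$ they introduced
\begin{equation}\label{old}
U=\sum_l\sqrt{\bra{\psi_1}B_l\ket{\psi_1}\bra{\psi_2}B_l\ket{\psi_2}},
\qquad
I=\sum_k|\bra{\psi_1}A_k\ket{\psi_2}|,
\end{equation}
and showed that $U\geq I$ whenever $A$ and $B$ consist of commuting
projections.

Many related inequalities have appeared since, notably the relation
$D^2+V^2\leq1$ of Jaeger, Shimony and Vaidman and of Englert
\cite{Englert}, its analogues for many paths \cite{multi}, and the entropic
relations of Coles and coworkers \cite{Coles}. These are necessary
conditions for two measurements to be possible together. Sufficiency has
been established in special cases. Liu, Li, Yu and Chen \cite{Liu} proved
it for a particular family of yes-no measurements on a qubit, and left open
whether the general qubit criterion of ref.~\cite{Yu} can be put in the
form of a duality relation. The work closest to ours is that of Kiukas,
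McNulty and Pellonp\"a\"a \cite{KMP}. They obtained $U\geq I$ for
compatible unsharp measurements, together with a different, sufficient
condition for diagonal $B$. The two conditions meet in examples such as
noisy complementary bases.

It is natural to ask, then, whether Bohr's claim is the \emph{only}
obstacle to performing two measurements together, and what becomes of the
inequality when they are incompatible. We answer both questions for
arbitrary measurements with finitely many outcomes.

By a measurement we mean a set of positive operators with sum $1$ on a
Hilbert space $\HH$. We take $\HH$ to have finite dimension $d$; this
restriction is lifted in footnote~\ref{inf}. Let $A$ have $n$ outcomes and
$B$ have $m$. They are compatible, or jointly measurable, if there are
operators $G_{kl}\geq0$ with $\sum_lG_{kl}=A_k$ and $\sum_kG_{kl}=B_l$. The
$n$-outcome measurements compatible with $B$ form a compact convex set
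$\CC$. As a degree of incompatibility we use
\begin{equation}\label{R}
R=\min\{s\geq0:\ A_k\leq(1+s)A'_k\ \mbox{for all $k$, for some $A'\in\CC$}\}.
\end{equation}
This is the least $s$ for which a mixture of $A$ with some other
measurement, in the ratio $1:s$, is compatible with $B$. It vanishes if and
only if $A$ and $B$ are compatible.

Consider an interferometer with $N\geq2$ paths, in the state
\[
N^{-1/2}\sum_{j=1}^Ne^{i\chi_j}\ket{j}\otimes\psi_j .
\]
The $\ket{j}$ are orthonormal path labels and the $\chi_j$ are adjustable
phases. The $\psi_j$ are unit vectors in $\HH\otimes\KK$, where the
finite-dimensional space $\KK$ describes a marker, which the observer of
$B$ may inspect. Since the labels already make the paths orthogonal, the
$\psi_j$ are arbitrary.\footnote{For $N=2$ and no marker, the expressions
(\ref{old}) for arbitrary $\psi_1,\psi_2$ are those of ref.~\cite{UH} for
the orthogonal states $\ket{j}\otimes\psi_j$ and the measurements
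$\{1\otimes B_l\}$ and $\{\proj{\pm}\otimes A_k\}$, where
$\ket{\pm}=(\ket{1}\pm\ket{2})/\sqrt2$ are the emerging beams.}
A choice of $\KK$ and $\psi_1,\dots,\psi_N$ will be called an $N$-path
experiment. The measurements $A$ and $B$ act on $\HH$ and may be performed
in separate runs.

We first extend the degree of indistinguishability to this situation. Put
\begin{equation}\label{Q}
Q=\frac1{N^2}\sum_l\,\inf_E\,\sum_j
\bra{\psi_j}B_l\otimes E_j^{-1}\ket{\psi_j},
\qquad U=\frac{NQ-1}{N-1},
\end{equation}
where, for each $l$, the infimum is over positive definite operators
$E_1,\dots,E_N$ on $\KK$ with sum $1$. Since $E_j^{-1}\geq1$, and $E_j=1/N$
is allowed, $1/N\leq Q\leq1$ and $0\leq U\leq1$.

Two cases show the meaning of this definition. Without a marker the $E_j$
are numbers, and the infimum is
$(\sum_j\bra{\psi_j}B_l\ket{\psi_j}^{1/2})^2$. Then $U$ is the average of
the expression in (\ref{old}) over all pairs of paths. With a marker and
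$N=2$ we can write $E_1^{-1}=1+T$, $E_2^{-1}=1+T^{-1}$ with $T>0$, and
obtain
\begin{equation}\label{U2}
U=\frac12\sum_l\,\inf_{T_l>0}\Big(
\bra{\psi_1}B_l\otimes T_l\ket{\psi_1}
+\bra{\psi_2}B_l\otimes T_l^{-1}\ket{\psi_2}\Big).
\end{equation}
Minimizing first over the eigenvalues of $T_l$, one sees that this is again
the expression in (\ref{old}), for $B$ followed by a measurement of the
marker in the best basis, chosen according to $l$
(cf.\ ref.~\cite{FC}). In general, $\log(NQ)$ is the max-entropy
\cite{KRS} of the path given $l$ and the marker, but we shall not need this
fact.

To extend the interference power, we record the intensity in the emerging
beam $N^{-1/2}\sum_j\ket{j}$ in coincidence with the outcome $k$, tune the
phases to the brightest fringe, and add the results:
\begin{equation}\label{P}
P=\frac1{N^2}\sum_k\,\max_\chi\,
\Big\|(A_k^{1/2}\otimes1)\sum_je^{i\chi_j}\psi_j\Big\|^2,
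\qquad I=\frac{NP-1}{N-1}.
\end{equation}
Averaging over the phases gives $P\geq1/N$, and the Schwarz inequality
gives $P\leq1$. For $N=2$ we have
$I=\sum_k|\bra{\psi_1}A_k\otimes1\ket{\psi_2}|$, as in (\ref{old}).

Our main result is the following. \emph{For any two measurements $A$, $B$
and any $N$-path experiment,}
\begin{equation}\label{main}
1+(N-1)I\;\leq\;(1+R)\,\big(1+(N-1)U\big).
\end{equation}
\emph{For every pair $A$, $B$ and every $N\geq n$ there is an experiment,
with a marker of dimension $Nd$, in which equality holds. In particular,
$A$ and $B$ are compatible if and only if $U\geq I$ in all $n$-path
experiments.}

The inequality says that $P\leq(1+R)Q$. To derive it, let $u_j$ be vectors
in $\HH\otimes\KK$ and let $E_j$ be as in (\ref{Q}). For a unit vector $w$
we have $|\inpr{w}{u_j}|\leq\|E_j^{1/2}w\|\,\|E_j^{-1/2}u_j\|$ and
$\sum_j\|E_j^{1/2}w\|^2=1$. Therefore
\begin{equation}\label{schwarz}
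\Big\|\sum_ju_j\Big\|^2\leq\sum_j\bra{u_j}1\otimes E_j^{-1}\ket{u_j}.
\end{equation}
By (\ref{R}) there are $G_{kl}\geq0$ with $\sum_kG_{kl}=B_l$ and
$A_k\leq(1+R)\sum_lG_{kl}$. Let $\chi_{kj}$ be the optimal phases for the
outcome $k$, and choose any admissible set $\{E_{lj}\}$ for each $l$.
Applying (\ref{schwarz}) to
$u_j=e^{i\chi_{kj}}(G_{kl}^{1/2}\otimes1)\psi_j$ we find
\[
N^2P\leq(1+R)\sum_{k,l,j}\bra{\psi_j}G_{kl}\otimes E_{lj}^{-1}\ket{\psi_j}
=(1+R)\sum_{l,j}\bra{\psi_j}B_l\otimes E_{lj}^{-1}\ket{\psi_j}.
\]
Taking the infimum gives (\ref{main}). For $R=0$ this inequality can also
be obtained from the uncertainty relation for min- and max-entropies
\cite{TR,Coles}. The essential point is that the bound is reached for
every pair of measurements.

To show this we construct the experiment in two steps. The first is the
convexity argument by which incompatibility is related to state
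discrimination in refs.~\cite{disc}. For $\lambda\geq1$ let
\begin{equation}\label{e}
e(\lambda)=\min_{A'\in\CC}\,\max_X\,\sum_k\tr X_k(A_k-\lambda A'_k),
\end{equation}
where $X$ runs over all sets of $n$ operators $X_k\geq0$ with
$\sum_k\tr X_k=1$. The inner maximum is the largest eigenvalue of any of
the operators $A_k-\lambda A'_k$. Thus $e(1+R)\leq0$. If it were negative,
all inequalities in (\ref{R}) would be strict for $s=R$. Their sum would
give $R>0$, and $s$ could be lowered. Hence
\begin{equation}\label{e0}
e(1+R)=0.
\end{equation}
By the minimax theorem the order of the extrema in (\ref{e}) may be
reversed. So there is an $X$ such that
\begin{equation}\label{X}
\sum_k\tr X_kA_k=e(\lambda)+\lambda h,
\qquad h=\max_{A'\in\CC}\sum_k\tr X_kA'_k .
\end{equation}
Now $h$ is the maximum of $\sum_{k,l}\tr X_kG_{kl}$ over all $G_{kl}\geq0$
with $\sum_kG_{kl}=B_l$. For each $l$ this is a separate semidefinite
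program, whose dual is strictly feasible. The duality theorem for such
programs gives
\begin{equation}\label{h}
h=\sum_l\,\inf\{\tr B_lZ:\ Z>X_k\ \mbox{for all $k$}\}.
\end{equation}

The second step turns $X$ into a set of paths. The idea behind it is the
duality between min- and max-entropy \cite{KRS}. If $N>n$, put $X_k=0$ for
$n<k\leq N$. Take $\dim\KK=Nd$, and identify a vector
$\psi=\sum Y_{ab}\ket{a}\ket{b}$ in $\HH\otimes\KK$ with the $d\times Nd$
matrix $Y$. Then $\bra{\psi}B_l\otimes T\ket{\psi}=\tr
B_lYT^{\rm t}Y^\dagger$, where t denotes transposition. With
$\omega=e^{2\pi i/N}$, define the block matrices
\[
Y=\big(X_1^{1/2},\dots,X_N^{1/2}\big),\qquad
W=\mbox{diag}\,(\omega\,1,\omega^2\,1,\dots,\omega^N1),
\]
and let $\psi_j$ be the unit vector corresponding to $YW^j$. For the phases
$e^{i\chi_j}=\omega^{-jk}$, the matrix $N^{-1}\sum_je^{i\chi_j}YW^j$
consists of the block $X_k^{1/2}$ and zeros. Consequently
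\begin{equation}\label{Plow}
P\geq\sum_k\tr X_kA_k .
\end{equation}

Next fix $l$, and let $Z>X_k$ for all $k$. The diagonal blocks of
$Y^\dagger Z^{-1}Y$ are $X_k^{1/2}Z^{-1}X_k^{1/2}<1$. Replace each of them
by $1$ and call the result $M$. Then $M>Y^\dagger Z^{-1}Y\geq0$. This means
that $Z^{-1/2}YM^{-1/2}$ has norm at most one, so that
$YM^{-1}Y^\dagger\leq Z$. The matrices
\[
E_j^{\rm t}=N^{-1}W^{-j}MW^j
\]
are positive definite. They add up to $1$, because the sum over $j$ removes
the off-diagonal blocks. For this choice,
\[
\frac1{N^2}\sum_j\bra{\psi_j}B_l\otimes E_j^{-1}\ket{\psi_j}
=\tr B_lYM^{-1}Y^\dagger\leq\tr B_lZ .
\]
By (\ref{h}) it follows that $Q\leq h$. Combining this with (\ref{X}) and
(\ref{Plow}), we have found for each $\lambda\geq1$ an experiment in which
\begin{equation}\label{key}
P-\lambda Q\geq e(\lambda).
\end{equation}
For $\lambda=1+R$ the right-hand side vanishes by (\ref{e0}), and equality
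holds in (\ref{main}). This completes the proof.\footnote{\label{inf}If
$\HH$ has infinite dimension, the derivation of (\ref{main}) is unchanged,
and $1+R$ is still the supremum of $P/Q$. Indeed, suppose that
$P\leq(1+s)Q$ in all $N$-path experiments, $N\geq n$. Then the compressions
of $A$ and $B$ to any finite-dimensional subspace have $R\leq s$. The
corresponding operators $G_{kl}$, extended by zero, form a bounded net
indexed by the subspaces. A cluster point in the weak operator topology
satisfies $\sum_kG_{kl}=B_l$ and $A_k\leq(1+s)\sum_lG_{kl}$. The results on
yes-no measurements below carry over in the same way, with suprema in place
of maxima.}

The condition $N\geq n$ for equality cannot be relaxed in general. If $A$
and $B$ are complementary bases in dimension $n$, the basis vectors of $B$
give $P=1$ and $Q=1/n$. So $1+R\geq n$, whereas $P/Q\leq N$ in every
$N$-path experiment.

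Let us now specialize to the usual interferometer, with two paths and a
yes-no measurement $A$. Here the violation of $U\geq I$ also determines an
error of measurement. Let $\delta=\min_{A'\in\CC}\|A_1-A'_1\|$. This is the
smallest worst-case error in the probabilities of $A$ that is made by an
apparatus which measures $B$ exactly. \emph{If $n=2$, then for any $B$}
\begin{equation}\label{delta}
\max\,(I-U)=2\delta,
\end{equation}
\emph{the maximum being taken over all two-path experiments.} Indeed,
replacing $A$ by the optimal $A'$ changes each of the two terms of $I$ by
at most $\delta$, and $A'$ obeys $U\geq I$. Hence $I-U\leq2\delta$.
Conversely, $A_2-A'_2=-(A_1-A'_1)$ implies $e(1)=\delta$, so (\ref{key})
provides an experiment with $I-U=2(P-Q)\geq2\delta$.

For a yes-no measurement $B$ the marker can be eliminated. \emph{If $m=2$,
and the expressions (\ref{old}) obey $U\geq I$ for all
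$\psi_1,\psi_2\in\HH$, then $U\geq I$ in every two-path experiment.} Here
$n$ is arbitrary. To prove this, take any $T_1,T_2>0$ in (\ref{U2}). Let
$\{e_a\}$ be an orthonormal eigenbasis of $T_1^{-1/2}T_2T_1^{-1/2}$, with
eigenvalues $t_{2a}$. Put $t_{1a}=1$, $f_a=T_1^{1/2}e_a$ and
$g_a=T_1^{-1/2}e_a$. Then
\[
T_l=\sum_at_{la}\proj{f_a},\qquad
T_l^{-1}=\sum_at_{la}^{-1}\proj{g_a},\qquad
1=\sum_a\ket{f_a}\bra{g_a}.
\]
The partial inner products $y_a=\inpr{f_a}{\psi_1}$ and
$z_a=\inpr{g_a}{\psi_2}$ are vectors in $\HH$. The hypothesis applies to
them, since (\ref{old}) is homogeneous in each vector. The quantity to be
minimized in (\ref{U2}) therefore satisfies
\begin{align*}
\frac12\sum_{l,a}\Big(t_{la}\bra{y_a}B_l\ket{y_a}
+t_{la}^{-1}\bra{z_a}B_l\ket{z_a}\Big)
&\geq\sum_{l,a}\sqrt{\bra{y_a}B_l\ket{y_a}\bra{z_a}B_l\ket{z_a}}\\
&\geq\sum_{k,a}|\bra{y_a}A_k\ket{z_a}|
\geq\sum_k|\bra{\psi_1}A_k\otimes1\ket{\psi_2}|,
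\end{align*}
as claimed.

Together with the main result, this gives a converse to the original
inequality. \emph{Two yes-no measurements, in any dimension, are compatible
if and only if}
\begin{equation}\label{yesno}
\sum_{k=1}^2|\bra{\psi_1}A_k\ket{\psi_2}|\leq
\sum_{l=1}^2\sqrt{\bra{\psi_1}B_l\ket{\psi_1}\bra{\psi_2}B_l\ket{\psi_2}}
\qquad\mbox{\emph{for all} $\psi_1,\psi_2\in\HH$}.
\end{equation}
For $d=2$ this expresses the general qubit criterion as a duality relation,
of the kind sought in ref.~\cite{Liu}.\footnote{Another criterion for two
yes-no measurements, in terms of a Bell inequality, is due to Wolf,
Perez-Garcia and Fernandez \cite{Wolf}. Mathematically, (\ref{yesno}) is
closely related to the known fact that a bilinear form dominated by a sum
of two products of Hilbert seminorms splits into two correspondingly
dominated forms. That splitting can fail for three terms; see
ref.~\cite{ElM} and the references given there.}

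One may wonder whether the marker and the additional paths are ever needed.
We give an example for each. For the first, let $d=3$, let $\{\phi_l\}$ be
an orthonormal basis, put $u=(\phi_1+\phi_2+\phi_3)/\sqrt3$, and take
\begin{equation}\label{ex1}
A_1=\tfrac14\proj{u},\quad A_2=1-A_1,\qquad
B_l=\tfrac12\big(1-\proj{\phi_l}\big),\quad l=1,2,3.
\end{equation}
These are incompatible: $0\leq G_{1l}\leq A_1$ makes $G_{1l}$ a multiple of
$\proj{u}$, and $G_{1l}\leq B_l$ then forces $G_{1l}=0$ for all $l$. Yet no
two paths without a marker reveal this. Let $\psi_1,\psi_2\in\HH$ be unit
vectors and $c=|\inpr{\psi_1}{\psi_2}|$. Since $A$ is a mixture of
$\{\proj{u},1-\proj{u}\}$ and $\{0,1\}$ with weights $\frac14$ and
$\frac34$, we have $I\leq(1+3c)/4$. Put
$b_l=2\bra{\psi_1}B_l\ket{\psi_2}$, and let $\mu_l$ be the minor of the
$3\times2$ matrix $(\psi_1,\psi_2)$ with row $l$ omitted. Then
$\sum_l|b_l|\geq2c$ and $\sum_l|\mu_l|^2=1-c^2$. Lagrange's identity and the
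triangle inequality give
\[
U=\frac12\sum_l\sqrt{|b_l|^2+|\mu_l|^2}
\geq\frac12\sqrt{4c^2+1-c^2}\geq\frac{1+3c}4\geq I.
\]

For the second example, consider a spin analyzer along the $x$-axis with
efficiency $\eta$ and contrast $v$,
\begin{equation}\label{F}
F^x(\eta,v)=\big\{\tfrac12\eta(1+v\sigma_x),\ \tfrac12\eta(1-v\sigma_x),\
(1-\eta)1\big\},
\end{equation}
and define $F^z(\eta,v)$ likewise. As a preparation we show that, for
$0<v<1$, the pair
\begin{equation}\label{aux}
A=F^x(1-v^2,1),\qquad B=F^z(1,v)
\end{equation}
obeys $U\geq I$ in every two-path experiment. Since this $B$ has only two
nonzero elements, we may omit the marker. Let $s$ and $t$ be the
expectation values of $\sigma_z$ in $\psi_1$ and $\psi_2$, and write $U_v$
for the indistinguishability in $F^z(1,v)$. Then
\[
2U_v^2=1+v^2st+\sqrt{(1-v^2s^2)(1-v^2t^2)}.
\]
By the Schwarz inequality the square root is at least
$1-v^2+v^2\sqrt{(1-s^2)(1-t^2)}$, so that $U_v^2\geq1-v^2+v^2U_1^2$. The
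concavity of the square root, and $U_1\geq|\inpr{\psi_1}{\psi_2}|$, now
give
\begin{equation}\label{auxineq}
U_v\geq1-v^2+v^2U_1\geq1-v^2+v^2|\inpr{\psi_1}{\psi_2}|\geq I.
\end{equation}

Now take two identical analyzers at right angles,
\begin{equation}\label{ex2}
A=F^x\big(\tfrac{200}{331},\tfrac9{10}\big),\qquad
B=F^z\big(\tfrac{200}{331},\tfrac9{10}\big).
\end{equation}
\emph{This pair obeys $U\geq I$ in every two-path experiment, whichever
member is used to observe the interference, but violates it in a three-path
experiment.} The operators (\ref{F}) are affine in $\eta$ and $\eta v$, and
one checks that (\ref{ex2}) is the following mixture of four pairs:
\[
\begin{array}{c|cccc}
331\times\mbox{weight}&50&50&131&100\\ \hline
A&F^x(1,\frac35)&F^x(0,1)&F^x(1,1)&F^x(\frac{19}{100},1)\rule{0pt}{2.6ex}\\
B&F^z(1,\frac45)&F^z(1,1)&F^z(0,1)&F^z(1,\frac9{10})\rule{0pt}{2.6ex}
\end{array}
\]
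The first pair has the joint measurement
$\frac14(1\pm\frac35\sigma_x\pm\frac45\sigma_z)$, with independent signs.
In the second and third pair one member is trivial. The fourth is of the
form (\ref{aux}). So all four obey $U\geq I$ for two paths. Since $I$ is
convex in $A$ and $U$ is concave in $B$, the mixture does too. By symmetry,
$A$ and $B$ may be interchanged.

On the other hand, label the outcomes in (\ref{F}) by $+,-,0$, let
$\gamma=1/\sqrt2$, and put
\[
\Lambda_\pm=\pm\sigma_x-\gamma,\qquad\Lambda'_\pm=\pm\sigma_z-\gamma,\qquad
\Lambda_0=\Lambda'_0=\gamma-1 .
\]
Then $\Lambda_k+\Lambda'_l\leq0$ for all $k,l$. A joint measurement for
(\ref{ex2}) would give
\[
0\geq\sum_{k,l}\tr G_{kl}(\Lambda_k+\Lambda'_l)
=\sum_k\tr A_k\Lambda_k+\sum_l\tr B_l\Lambda'_l
=\frac{4(49-69\gamma)}{331},
\]
which is false because $2\cdot49^2>69^2$. Thus $R>0$, and the main result
provides a three-path experiment with $I>U$.

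These examples determine when two paths are enough. The pair (\ref{aux}) is
itself incompatible: with the roles of $A$ and $B$ interchanged, the
eigenstates of $\sigma_x$ give $I=v$ and $U=v^2$. Adding zero operators to
(\ref{ex1}) and (\ref{aux}) covers all larger numbers of outcomes. Hence,
\emph{for given $n,m\geq2$, the two-path inequality $U\geq I$ characterizes
compatibility for all pairs if and only if $n=2$, and it does so without a
marker if and only if $n=m=2$.}

As an application we return to the neutron interferometer discussed in
ref.~\cite{UH}. A neutron on the second path adds one photon to the field
of a spin flipper, and one tries to find the path by counting the photons.
Let $\HH$ be spanned by the two neutron states, labeled by $\sigma_z=\pm1$.
Suppose that the initial photon number is uniformly distributed over
$L\geq2$ consecutive values. The lowest count then occurs only for the
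first path and the highest only for the second. All other counts are
equally likely for both paths and may be merged. Photon counting, and the
observation of fringes of visibility $v$, are thus described by
\begin{equation}\label{neutron}
B=F^z(1-v_0,1),\qquad A=F^x(1,v),\qquad\mbox{where } v_0=1-1/L .
\end{equation}
The eigenstates of $\sigma_z$ give $U=v_0$ and $I=v$. Further,
$A'=F^x(1,v_0)$ is compatible with $B$: one measures $\sigma_x$ with
probability $v_0$, and otherwise measures $\sigma_z$ and tosses a coin for
the outcome of $A'$. For $v\geq v_0$ this $A'$ bounds $R$ and $\delta$ from
above, while (\ref{main}) and (\ref{delta}) bound them from below. The
bounds coincide:
\begin{equation}\label{values}
R=\frac{v-v_0}{1+v_0},\qquad\delta=\frac{v-v_0}2 .
\end{equation}

It remains to ask whether the more familiar formulations of Bohr's claim
would also become sufficient if they were given the help of markers. They
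would not. Choose $v=\sqrt{v_0}$ in (\ref{neutron}), so that $R>0$. We
allow a marker $\KK$ to be read after $B$ and a second marker $\KK'$ to be
read after $A$. We also allow $A$ and $B$ to be replaced by their $r$-fold
tensor powers, acting on entangled states. \emph{This incompatible pair
satisfies Englert's relation and the uncertainty relation for von Neumann
entropies in all such experiments.} The two relations are stated in
(\ref{englert}) and (\ref{entropic}) below.

The proof uses a simulation of $A$ with weights that may be negative. This
device, and its use in comparing entropies, are due to Zhu and Wang
\cite{ZW}, who applied them to quantum channels. The value $v^2=v_0$ is the
one known from the classical comparison of erasure and bit-flip noise
\cite{Nair}. Let $\Gamma=\{\Gamma_g\}$ be the four-outcome measurement
\[
\Gamma_\pm=\tfrac12(1-v^2)(1\pm\sigma_z),\qquad
\Gamma_{0\pm}=\tfrac12v^2(1\pm\sigma_x).
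\]
It refines $B$, so that $l$ is a function $l(g)$ of its outcome. For
$k=\pm1$ put $\kappa_{\pm,k}=\frac12$ and
$\kappa_{0\pm,k}=\frac12(1\pm k/v)$. Direct calculation gives
\begin{equation}\label{lift}
\sum_k\kappa_{gk}=1,\qquad
\sum_g\kappa_{gk}\kappa_{gk'}\Gamma_g=\delta_{kk'}A_k,
\end{equation}
both sides of the second equation being equal to
$\frac14(1+kk'+(k+k')v\sigma_x)$. Summing over $k'$ we also get
$\sum_g\kappa_{gk}\Gamma_g=A_k$. These identities are inherited by tensor
powers, so the following arguments cover every $r$.

For Englert's relation, take any state
$\sqrt{w_1}\ket{1}\psi_1+\sqrt{w_2}\ket{2}\psi_2$ with $w_1+w_2=1$ and unit
vectors $\psi_j\in\HH\otimes\KK'\otimes\KK$. The probability of guessing
the path correctly is $\frac12(1+D)$, and the visibility of the optimally
sorted fringes is $V$, where
\[
D=\max\Big\langle\sum_lB_l\otimes\tau\,T_l\Big\rangle,\qquad
V=\max\Big\langle\sum_kA_k\otimes J_k\Big\rangle .
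\]
Here $\tau=\proj{1}-\proj{2}$, the $T_l$ run over Hermitian operators on
$\KK$ of norm at most one, and
$J_k=\ket{1}\bra{2}\otimes C_k+\ket{2}\bra{1}\otimes C_k^\dagger$, with
$C_k$ running over operators on $\KK'$ of norm at most one. Take the
optimal choices, and put
\[
\hat J_g=\sum_k\kappa_{gk}J_k,\qquad O_g=V\hat J_g+D\,\tau\,T_{l(g)} .
\]
By (\ref{lift}), $\sum_g\Gamma_g\otimes O_g$ has expectation value
$V^2+D^2$. The two terms of $O_g$ anticommute, and so, again by
(\ref{lift}),
\[
\sum_g\Gamma_g\otimes O_g^2
=V^2\sum_kA_k\otimes J_k^2+D^2\sum_lB_l\otimes T_l^2\leq V^2+D^2 .
\]
The Schwarz inequality gives $(V^2+D^2)^2\leq V^2+D^2$, that is,
\begin{equation}\label{englert}
D^2+V^2\leq1 .
\end{equation}

For the entropic relation, let $j$ be the path and $x$ the emerging beam in
a symmetric $N$-path interferometer, so that they refer to complementary
bases. For compatible measurements and any state, the uncertainty relation
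with quantum memory \cite{Berta} states that
\begin{equation}\label{entropic}
H(x\,|\,k,\KK')+H(j\,|\,l,\KK)\geq\log N,
\end{equation}
where $H$ is the conditional von Neumann entropy. In particular this holds
for $\Gamma$ and $B$, with $g$ in place of $k$. It is therefore enough to
show that $H(x\,|\,k,\KK')\geq H(x\,|\,g,\KK')$. We use Kosaki's formula
\cite{Kosaki} for the relative entropy of two states on a matrix algebra:
\begin{align*}
S(\rho\|\sigma)&=\int_0^\infty\Big(\frac1{1+t}-f_t\Big)\frac{dt}t,\\
f_t&=\inf_y\big\{\tr\rho(1-y)^\dagger(1-y)+t^{-1}\tr\sigma yy^\dagger\big\},
\end{align*}
where $y$ runs over the algebra. Take two states on $\HH\otimes\KK'$. After
a measurement of $A$ they become states on the algebra of block-diagonal
operators $y=\bigoplus_ky_k$, with $y_k$ acting on $\KK'$. To each such $y$
corresponds the operator $\hat y=\bigoplus_g\sum_k\kappa_{gk}y_k$ for the
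measurement $\Gamma$, and by (\ref{lift}) it gives the same value to both
terms in $f_t$. So $f_t$ is no larger for $\Gamma$ than for $A$, and the
relative entropy is no smaller. Each of the two conditional entropies has
the form $H(x)-\sum_xp_xS(\rho_x\|\bar\rho)$, where $\rho_x$ is the state
of outcome and marker given $x$, and $\bar\rho=\sum_xp_x\rho_x$. The
required inequality follows, and with it (\ref{entropic}) for $A$ and $B$.

Thus Bohr's claim, in the form $U\geq I$ with a marker and sufficiently
many paths, is the only restriction on the joint performance of two
measurements, and its largest violation is a measure of their
incompatibility. Neither Englert's relation nor the uncertainty relation
for von Neumann entropies has this property.

\end{document}
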